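\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Itre}{\mathcal{I}_{\mathrm{tree}}}
\newcommand{\Ipla}{\mathcal{I}_{\mathrm{pla}}}
\newcommand{\cont}[1]{\langle #1\rangle}

\title{Independent Sets in Sparse Graphs: Elementary Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Motivated by a problem of Linek, Chan, Heilman and Panova proved three
theorems on the integers that count the independent sets of a sparse graph.
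We give simpler, self-contained proofs of all three. For trees, a decoding
argument of a few lines raises their growth exponent from $0.1966$ to $1/2$,
and an averaging step raises it to $0.648$. For connected planar graphs, we
prove density one without the spectral theory on which their proof depends.
For bounded average degree, we replace Shkredov's theorem on Zaremba's
conjecture by expansion in base $3$. This realizes every positive integer by
a connected graph of maximum degree at most $10$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $i(G)$ be the number of \emph{independent sets} of a graph $G$, that is,
of vertex sets that span no edge, including the empty set. Since
$i(K_n)=n+1$, the function $i$ takes every positive integer value.
Linek~\cite{Lin} showed that this remains true on bipartite graphs, and he
asked what happens on trees.

\begin{problem}[\textbf{Linek's Problem}~\cite{Lin}]\label{prob:Linek}
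Does $i(T)$ miss infinitely many positive integers as $T$ ranges over all trees?
\end{problem}

Chan, Heilman and Panova~\cite{CHP} approached this question through continued
fractions, and proved one theorem for each of three sparse classes. Two of
their proofs depend on deep work on Zaremba's conjecture. We reprove all three
theorems, two of them in stronger form:
\begin{itemize}
\item For trees, we use no continued fractions.
\item For connected planar graphs, we prove the required number theory
directly, using Parseval's identity and the pigeonhole principle.
\item For bounded average degree, we use an explicit construction and one
Euler product.
\end{itemize}
Only textbook facts are assumed. We write $[N]=\{1,\ldots,N\}$. As usual,
$f\ll g$ means $f=O(g)$, and $f\asymp g$ means $f\ll g\ll f$.

\subsection{Trees}
Let $\Itre$ be the set of values of $i$ on trees.

\begin{theorem}\label{thm:tre}
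For all $N\geq 6$ we have $|\Itre\cap[N]|\geq\sqrt{N/12}$. Moreover,
\[
|\Itre\cap[N]|\ \gg\ N^{\kappa},\qquad\text{where}\quad
\kappa=\frac{\log 2}{2\log(1+1/\sqrt2)}\approx 0.648 .
\]
\end{theorem}

The first bound already implies \cite[Thm~1.3]{CHP}, which gives the exponent
$\frac14\log_{1+\sqrt2}2\approx0.1966$. In \cite[\S6.1]{CHP}, the exponent
$1/2$ is reached only under Hensley's conjecture.

\subsection{Planar graphs}
Let $\Ipla$ be the set of values of $i$ on connected planar graphs.

\begin{theorem}[{\cite[Thm~1.5]{CHP}}]\label{thm:pla}
The set $\Ipla$ has density $1$.
\end{theorem}

In \cite{CHP} this is reduced to Huang's theorem~\cite{Hua} on continued
fractions with partial quotients at most $5$. We keep that short reduction.
The simplification lies in the theorem it leads to, where the difficulty is.
The proof in \cite{Hua} builds on Bourgain and Kontorovich~\cite{BK}. It uses
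the spectral gap results of Bourgain, Gamburd and Sarnak~\cite{BGS},
asymptotic counting in semigroups, and a computation of a Hausdorff
dimension. Our proof needs none of these.

\subsection{Graphs with bounded average degree}
Let $\cI_d$ be the set of values of $i$ on graphs of average degree at most
$d$. These graphs may be disconnected, and the empty graph is included.

\begin{theorem}\label{thm:phase}
The following hold.
\begin{enumerate}
\item If $0<d<2$, then for every $\varepsilon>0$,
\[
N^{d/(d+36)}\ \ll\ |\cI_d\cap[N]|\ \ll_\varepsilon\ N^{d/2+\varepsilon}.
\]
\item If $d\geq9$, then $\cI_d$ contains every positive integer.
\end{enumerate}
\end{theorem}

This implies \cite[Thm~1.7]{CHP}. There, the lower bound in part (1) uses
Huang's theorem. Part (2) has an unspecified constant in place of $9$, and
uses Shkredov's proof of Zaremba's conjecture for primes~\cite{Shk}; see
\cite{Zha} for general denominators.

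\smallskip

Several ideas below are borrowed. The proof for trees adapts the decoding and
square root arguments that Alon, Buci\'c and Gishboliner~\cite{ABG} gave for
spanning trees, which also inspired \cite{CHP}. The two maps we decode are
those of Gosper's continued logarithm; see \cite{Sha}. In
Section~\ref{sec:zar}, the product of independent blocks with one special
factor comes from \cite{BK,Hua}. The minor arc estimate is a condensed form of
the method of Frolenkov and Kan~\cite{FK}, and especially of Kan~\cite{Kan}, to
whom the four-part factorization and the exponent $8/5$ are due. Their
elementary arguments give positive density; for density one, \cite{Kan}
appeals to \cite{Hua}. Our main change is Lemma~\ref{lem:middle}, which takes
the place of the spectral input.

Section~\ref{sec:zar} contains the number theory and is needed only for planar
graphs. Theorems~\ref{thm:tre}, \ref{thm:pla} and \ref{thm:phase} are proved
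in Sections~\ref{sec:tre}, \ref{sec:pla} and \ref{sec:phase}.
Section~\ref{sec:final} has some closing remarks.

\section{Zaremba's conjecture for almost all integers}\label{sec:zar}

A \emph{word} is a finite sequence $w=(a_1,\ldots,a_n)$ with letters in
$\{1,\ldots,5\}$. We also write $w$ for the matrix $T_{a_1}\cdots T_{a_n}$, and
define the \emph{continuant} $\cont{w}$ by
\[
T_a=\begin{pmatrix}0&1\\1&a\end{pmatrix},\qquad
\be=\begin{pmatrix}0\\1\end{pmatrix},\qquad
\cont{w}=\be^{\top}w\,\be .
\]
We prove the qualitative form of Huang's theorem.

\begin{theorem}\label{thm:zar}
The continuants of words form a set of density $1$.
\end{theorem}

The plan is to build a random word with continuant of order $N$. We show that
the law of this continuant is close in $\ell^2$ to its average along short
progressions, and that this average is large throughout $[N,2N]$.

We use the following standard facts; see \cite[\S6.7]{GKP} and
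\cite[\S12]{Khi}.
\begin{itemize}
\item The column $w\be=(p,q)^\top$ is primitive, and its \emph{slope} $p/q$ is
the continued fraction $[a_1,\ldots,a_n]=1/(a_1+1/(a_2+\cdots))$. Hence at most
two words share a given $w\be$. By transposition, the same holds for
$\be^\top w$.
\item The largest entry of $w$ is $\cont w$, and all entries are positive if
$n\geq2$. Also $\cont{w}\cont{w'}\leq\cont{ww'}\leq2\cont{w}\cont{w'}$.
\item The slopes of $ww'\be$, over all words $w'$, lie in the cylinder interval
$I(w)$, whose length is at least $1/(2\cont w^2)$. Two such intervals have
disjoint interiors unless one word is a prefix of the other.
\end{itemize}

\subsection{A random word}
The symmetric matrix $T_a$ has eigenvalues $\lambda_a=(a+\sqrt{a^2+4})/2$ and
$-1/\lambda_a$. For $a=1,\ldots,5$, the numbers $\lambda_a^{-8/5}$ exceed
$0.46$, $0.24$, $0.14$, $0.09$, $0.07$, whose sum is $1$. So there is
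$\delta>8/5$ with $\sum_{a=1}^5\lambda_a^{-\delta}=1$.

\begin{lemma}\label{lem:blocks}
For every $j\geq3$ there is a set $\cW_j$ of $\gg j^{-12}2^{\delta j}$ words,
none a prefix of another, with continuants in $[2^j,6\cdot2^j]$, such that
corresponding entries of any two of them have ratio at most $\exp(j^{-2})$.
\end{lemma}

\begin{proof}
Draw independent letters, $a$ with probability $\lambda_a^{-\delta}$, and stop
when the continuant first reaches $2^j$. It is then at most $6\cdot 2^j$, and
no outcome is a prefix of another. Since $\lambda_a$ is the operator norm of
$T_a$, an outcome $w$ has probability
$\prod_k\lambda_{a_k}^{-\delta}\leq\cont w^{-\delta}\leq2^{-\delta j}$. So there
are at least $2^{\delta j}$ outcomes. The logarithms of their four entries lie
in $[0,j+2]^4$. Cut this cube into $O(j^{12})$ cubes of side $j^{-2}$ and keep
the most popular one.
\end{proof}

Let $u_a$ be the positive unit eigenvector of $T_a$, and put
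$\Pi=u_1u_2^\top$. Given a modulus $m$, let $\cG$ be the group generated by
$T_1$ and $T_2$ modulo $m$. The two elementary matrices $T_1^{-1}T_2$ and
$T_2T_1^{-1}$ generate $\mathrm{SL}_2(\Z)$, so $\cG$ is transitive on primitive
vectors modulo $m$.

\begin{lemma}\label{lem:middle}
Fix $m$. For $g\in\cG$ and integers $t\geq1$ there are words
$\gamma(g,t)\equiv g\pmod m$ such that $\gamma(g,t)=(1+o(1))\,t\,\Pi$ entrywise
as $t\to\infty$.
\end{lemma}

\begin{proof}
As $\cG$ is finite, some word $w$ is congruent to $g$. So is $T_1^jwT_2^k$
whenever $|\cG|$ divides $j$ and $k$. As $j,k\to\infty$,
\[
T_1^jwT_2^k=(1+o(1))\,(u_1^\top wu_2)\,\lambda_1^j\lambda_2^k\,\Pi .
\]
The positive powers of $\lambda_1$ are irrational elements of
$\mathbb Q(\sqrt5)$, while $\lambda_2\in\mathbb Q(\sqrt2)$. Thus
$\log\lambda_1/\log\lambda_2$ is irrational. By Kronecker's theorem, for each
$j_0$ the ratios of consecutive numbers $\lambda_1^j\lambda_2^k$, with
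$j,k\geq j_0$ divisible by $|\cG|$, tend to $1$. We can therefore let
$j,k\to\infty$ with $t$ so that the scalar above is $(1+o(1))t$.
\end{proof}

Fix a large integer $R$, set $m=R!$, and let $N$ be sufficiently large in
terms of $R$. All implied constants in the rest of this section are absolute.
Our random word is
\begin{equation}\label{eq:W}
W=w_3w_4\cdots w_J\ \gamma\ w'_J\cdots w'_4w'_3 .
\end{equation}
Its \emph{factors} are independent, and $w_j,w_j'$ are uniform in $\cW_j$. It
remains to choose $J$ and $\gamma$.

Put $x=\be^\top w_3\cdots w_J$ and $y=w'_J\cdots w'_3\be$. Since
$\exp(2\sum_{j\geq3}j^{-2})<3$, all values of $x\Pi y$ lie in $[Y_J,3Y_J]$,
where $Y_J$ is the least of them. Note that $Y_{J+1}\asymp4^JY_J$. Take the
largest $J$ with $2^JY_J\leq N$, and put $\Lambda=N/Y_J$, so that
$2^J\leq\Lambda\ll8^J$. Finally let $\gamma=\gamma(g,t)$, where $g\in\cG$ and
the integer $t\in[\Lambda/4,2\Lambda]$ are uniform and independent. As
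$N\to\infty$,
\begin{equation}\label{eq:size}
\cont W=x\gamma y=(1+o(1))\,t\,x\Pi y\asymp N,\qquad
\cont W\equiv xgy\pmod m .
\end{equation}
Let $r(n)=\PP(\cont W=n)$, and let $\widehat r(\theta)=\EE\exp(2\pi
i\theta\cont W)$ for $\theta\in\T=\mathbb R/\Z$.

\subsection{The minor arcs}
Write $\|\cdot\|$ for the distance to $\Z$, and set
\[
\mu(\theta)=\min_{q\geq1}\,(q+N\|q\theta\|).
\]
A minimizing $q$ gives $\theta=a/q+\beta$ with $\gcd(a,q)=1$ and
$\mu(\theta)=q(1+N|\beta|)$.

\begin{prop}\label{prop:minor}
There is an absolute constant $c\in(0,1)$ such that
\[
\int_{\mu(\theta)\geq R}|\widehat r(\theta)|^2\,d\theta\ \ll\ R^{-c}/N .
\]
\end{prop}

\begin{proof}
Let $M$ run through those of $R,2R,4R,\ldots$ that are at most $N^{2/5}$. Put
$\Theta=\{M\leq\mu<2M\}$, except that $\Theta=\{\mu\geq M\}$ for the last $M$.
Since $\delta>8/5$, it suffices to prove
\begin{equation}\label{eq:goal}
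\int_\Theta|\widehat r|^2\ \leq\ M^{4-5\delta/2+o(1)}/N .
\end{equation}
In this proof $o(1)$ refers to $M\to\infty$, uniformly in everything else. By
convexity, we may condition on $\gamma$.

\smallskip
\textbf{Step 1: cutting the word.}
A \emph{run} is a product of consecutive factors of \eqref{eq:W}, possibly
empty. The \emph{size} $s(X)$ of a run $X$ is the largest value of $\cont X$.
By Lemma~\ref{lem:blocks}, we always have $\cont X\geq s(X)/3$, and no value of
$X$ is a prefix of another.

Consider an initial or final run of size at most $M^3$. If it contains $w_j$ or
$w_j'$, then it contains factors with all indices $3,\ldots,j$, so
$j^2\ll\log M$. Recall that $\cont\gamma\ll8^J$. Hence this run has
$O(\sqrt{\log M})$ factors, and each of them, as well as the next factor, has
size $\exp(O(\sqrt{\log M}))=M^{o(1)}$. Multiplying the counts in
Lemma~\ref{lem:blocks}, we see that every run $X$ inside it satisfies
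\begin{equation}\label{eq:atom}
\max_{X_0}\PP(X=X_0)\ \leq\ s(X)^{-\delta}M^{o(1)} .
\end{equation}

Let $C$ be a large absolute constant. Write $W=AV$, where $A$ is the shortest
initial run of size at least $CM^2$. Put $H=s(A)$ and $v=V\be$. With $|\cdot|$
the maximum norm, we have
\begin{equation}\label{eq:HV}
CM^2\leq H\leq M^{2+o(1)},\qquad |v|\asymp s(V)\asymp N/H\geq M^{1/2-o(1)}.
\end{equation}

\smallskip
\textbf{Step 2: the large sieve.}
For $\xi\in\T^2$, let $f(\xi)=\EE\exp(2\pi i\,\be^\top A\,\xi)$. Then
$\widehat r(\theta)=\EE f(\theta v)$, so
\[
\int_\Theta|\widehat r|^2\leq\int_{\T^2}|f|^2\,d\nu,\qquad\text{where}\quad
\nu(S)=\int_\Theta\PP(\theta v\in S)\,d\theta .
\]
Tile $\T^2$ by squares $S$ of side $1/H$. The fundamental theorem of calculus
in each variable, followed by Cauchy--Schwarz, gives
\[
\sup_S|f|^2\ \ll\ \int_S\bigl(H^2|f|^2+|\partial_1f|^2+|\partial_2f|^2
+H^{-2}|\partial_1\partial_2f|^2\bigr).
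\]
The frequencies of $f$ lie in $[0,H]^2$. So Parseval's identity, and
\eqref{eq:atom} applied to $A$, give
\[
\int|f|^2\,d\nu\ \ll\ H^2\max_S\nu(S)\int|f|^2
\ \leq\ M^{4-2\delta+o(1)}\max_S\nu(S).
\]
To obtain \eqref{eq:goal}, we need $\nu(S)\leq M^{-\delta/2+o(1)}/N$. This
follows from two claims about a fixed square $S$:
\begin{enumerate}
\item[(i)] for each value of $v$, the set of $\theta\in\Theta$ with
$\theta v\in S$ has measure $\ll1/N$;
\item[(ii)] the probability that this set is nonempty is at most
$M^{-\delta/2+o(1)}$.
\end{enumerate}
To prove them, fix $\theta_0\in\Theta$ and a value $v_0$ of $v$ with
$\theta_0v_0\in S$. Any other such pair $(\theta,v)$ satisfies
\begin{equation}\label{eq:close}
\theta v-\theta_0v_0=k+\eta,\qquad k\in\Z^2,\quad|\eta|\leq1/H .
\end{equation}
For (i), it is enough to show that $v=v_0$ forces $\|\theta-\theta_0\|\ll1/N$.

\smallskip
\textbf{Step 3: the last value of $M$.}
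Here $N\ll M^{5/2}$, so $|v|\ll\sqrt M/C$. Let $n=|\det(v,v_0)|$. Taking the
determinant of \eqref{eq:close} with $v$ gives $\|n\theta_0\|\ll|v|/H$.
Therefore
\[
n+N\|n\theta_0\|\ \ll\ |v|^2\ \ll\ M/C^2 .
\]
Since $\mu(\theta_0)\geq M$ and $C$ is large, $n=0$. Both vectors are primitive
and nonnegative, so $v=v_0$. Now (ii) follows from \eqref{eq:atom} applied to
$V$, and \eqref{eq:HV}. The same determinant also shows that
$|\det(v,k)|\ll|v|/H$, so $\det(v,k)=0$ and $k\in\Z v$. Thus
$\|\theta-\theta_0\|\leq1/(H|v|)\ll1/N$, which proves (i).

\smallskip
\textbf{Step 4: the other values of $M$.}
Write $\theta=a/q+\beta$ and $\theta_0=a_0/q_0+\beta_0$ as in the definition of
$\mu$. Then $q,q_0<2M$, and $|\beta v|\ll M/(qH)\ll1/(Cqq_0)$. The same bound
$O(1/(Cqq_0))$ holds for $|\beta_0v_0|$ and $|\eta|$. The vector
$av/q-a_0v_0/q_0$ has denominator dividing $qq_0$, so for large $C$ equation
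\eqref{eq:close} splits into
\[
av/q-a_0v_0/q_0=k,\qquad |\beta v-\beta_0v_0|\leq1/H .
\]
As $v$ is primitive, $av/q$ has order $q$ in $\T^2$. Hence $q=q_0$ and
$av\equiv a_0v_0\pmod q$. If $v=v_0$, then $a\equiv a_0\pmod q$ and
$|\beta-\beta_0|\ll1/N$, which proves (i).

For (ii), put $K=1+N|\beta_0|$, so that $M\leq qK<2M$. Taking determinants with
$v$ gives $q\mid\det(v,v_0)$ and $|\beta_0\det(v,v_0)|\ll|v|/H$. Since slopes
lie in $[0,1]$, we obtain
\begin{equation}\label{eq:two}
q\mid\det(v,v_0),\qquad
|\operatorname{slope}(v)-\operatorname{slope}(v_0)|\ll1/K .
\end{equation}
Write $V=BFD$, where $B$ is the longest initial run of $V$ of size at most
$\sqrt K$, and $D$ is the longest final run of the remainder of size at most
$\sqrt q$. Then
\[
s(B)\,s(D)\geq M^{1/2-o(1)} .
\]
This follows from maximality and Step 1 if $F$ is nonempty, and from
\eqref{eq:HV} if $F$ is empty.

The intervals $I(B)$ have disjoint interiors and length at least $1/(2K)$. So
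the second condition in \eqref{eq:two} leaves $O(1)$ values of $B$. Given $B$
and $F$, the first condition makes $D\be$ a multiple, modulo $q$, of the
primitive vector $(BF)^{-1}v_0$. Any two such vectors $D\be$ have determinant
divisible by $q$. If $D$ is nonempty, their entries lie in $[1,\sqrt q]$, so
this determinant is $0$ and the vectors are equal. This leaves at most two
values of $D$. By \eqref{eq:atom}, the probability of \eqref{eq:two} is at most
$(s(B)s(D))^{-\delta}M^{o(1)}\leq M^{-\delta/2+o(1)}$, which proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zar}}
Let $L=\lfloor N/(mR^3)\rfloor$, and let $u$ be the uniform distribution on
$\{m,2m,\ldots,Lm\}$.

We first show that $r$ is close to $r*u$. If $\mu(\theta)<R$, then $q\mid m$
and $|\beta|<R/N$, so $|1-\widehat u(\theta)|\leq2\pi Lm|\beta|\ll R^{-2}$.
These $\theta$ have total measure at most $2R^2/N$. Parseval's identity and
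Proposition~\ref{prop:minor} now give
\begin{equation}\label{eq:L2}
\sum_n|r(n)-r*u(n)|^2=\int_\T|\widehat r|^2\,|1-\widehat u|^2\ \ll\ R^{-c}/N .
\end{equation}

Next we bound $r*u(n)$ from below for $n\in[N,2N]$. Condition on $x$ and $y$.
As $t$ varies, $t\,x\Pi y$ runs through a progression with $O(\Lambda)$ terms
and step $O(N/\Lambda)$, which spans $[3N/4,2N]$ up to one step at each end. So
with probability $\gg R^{-3}$ it lies in the middle third of $[n-Lm,n]$. In
that case $n-Lm<\cont W<n$ for every $g$, by \eqref{eq:size}.

Independently of $t$, the vector $gy$ is uniform among the at most $m^2$
primitive vectors modulo $m$. Since $x$ is primitive, $xgy$ is distributed like
the first coordinate of such a vector. Every vector $(n,z)$ with $z$ a unit is
primitive, so
\[
\PP(xgy\equiv n\bmod m)\ \geq\ \frac{\varphi(m)}{m^2}
=\frac1m\prod_{p\leq R}\Bigl(1-\frac1p\Bigr)\ \gg\ \frac1{m\log R}
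\]
by Mertens' estimate. Consequently
\[
r*u(n)\ \gg\ \frac1L\cdot\frac1{R^3}\cdot\frac1{m\log R}
\ \geq\ \frac1{N\log R}.
\]
Comparing with \eqref{eq:L2}, only $O(NR^{-c}\log^2R)$ integers $n\in[N,2N]$
have $r(n)=0$. All the others are continuants. Let $N\to\infty$ and then
$R\to\infty$. \qed

\section{Trees and the proof of Theorem~\ref{thm:tre}}\label{sec:tre}

To a rooted tree assign the pair $(a,b)$, where $a$ counts the independent sets
that contain the root and $b$ counts the others. Attach a new leaf to the root,
and either keep the old root or make the leaf the new root. The pair becomes
\[
(a,\,2b)\qquad\text{or}\qquad(b,\,a+b),
\]
respectively. Start from a single edge, whose pair is $(1,2)$, and perform $n$
such steps. Throughout we have $0<a<b\leq2^{n+1}$.

The second coordinate is more than twice the first after a step of the first
kind, and less than twice the first after a step of the second kind. So a pair
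reveals the last step, which can then be undone. Hence the $2^n$ sequences of
steps give $2^n$ distinct pairs.

Both $a+b$ and $a+2b$ belong to $\Itre$, since they count the independent sets
of the tree before and after one more step. Together they determine $(a,b)$.
Therefore
\begin{equation}\label{eq:sqrt}
|\Itre\cap[N]|^2\ \geq\ \#\{\text{pairs $(a,b)$ obtained with } a+2b\leq N\}.
\end{equation}
Choosing $n$ with $6\cdot2^n\leq N<12\cdot2^n$ proves the first bound.

For the second bound, put $\tau=1+\sqrt2$ and give $(a,b)$ the weight
$a+\tau b\geq a+2b$. The weights of its two successors add up to
\[
(1+\tau)a+(1+3\tau)b=(1+\tau)(a+\tau b).
\]
So the mean weight after $n$ steps is $(1+2\tau)\rho^n<6\rho^n$, where
$\rho=(1+\tau)/2=1+1/\sqrt2$. At least $2^{n-1}$ pairs thus have weight at most
$12\rho^n$. Apply \eqref{eq:sqrt} with the largest $n$ such that
$12\rho^n\leq N$. \qed

\section{Planar graphs and proof of Theorem~\ref{thm:pla}}\label{sec:pla}

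By Theorem~\ref{thm:zar}, it suffices to prove the following. The construction
is that of \cite[Prop.~4.1]{CHP}, described in a single step.

\begin{prop}
If $w=(a_1,\ldots,a_n)$ is a word with $n\geq2$, then $\cont w\in\Ipla$.
\end{prop}

\begin{proof}
The empty graph, $K_1$, $K_2$, two isolated vertices and the three-vertex path
$P_3$ have $1,2,3,4,5$ independent sets. Choose disjoint graphs
$H_1,\ldots,H_n$ from this list with $i(H_j)=a_j$. Add a path
$v_1\cdots v_{n-1}$, and join $v_j$ to all of $H_j$ and $H_{j+1}$. The resulting
graph $G$ is connected. Each of its blocks is a subgraph of the join of $K_2$
and $P_3$, which is $K_5$ minus an edge. So $G$ is planar.

An independent set that uses $v_j$ must avoid $H_j$ and $H_{j+1}$. Thus $i(G)$
is the sum of all products obtained from $a_1\cdots a_n$ by striking out
disjoint adjacent pairs $a_ja_{j+1}$. This is Euler's rule for $\cont w$; see
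\cite[\S6.7]{GKP}.
\end{proof}

\section{Graphs with bounded average degree and proof of
Theorem~\ref{thm:phase}}\label{sec:phase}

We begin with part (2), since the construction also gives the lower bound in
part (1).

\subsection{Proof of completeness}
As in \cite{CHP}, the empty graph counts as connected.

\begin{prop}\label{prop:three}
Every positive integer $N$ equals $i(G)$ for a connected graph $G$ with maximum
degree at most $10$, average degree at most $9$, and at most $18\log_3N$ edges.
\end{prop}

\begin{proof}
For $N\leq3$ take $K_{N-1}$. A \emph{marked graph} is a connected graph $G$
with vertex sets $A\neq\emptyset$ and $B$, each of size at most $3$, such that
\[
i(G-B)=i(G-A)+1 .
\]
Its \emph{value} is $i(G)+2\,i(G-A)$. This is the number of independent sets of
the graph obtained by adding two adjacent vertices, both joined to all of $A$.

Let $a\in\{1,2,3\}$ and $j\in\{0,1,2\}$. Take $G=K_{a+j}$, let $A$ be any $a$
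vertices, and let $B$ be $A$ with one vertex removed. This marked graph has
value $a+3j+3$, which gives the values $4,\ldots,12$.

Now take a marked graph of value $N$ and a digit $k\in\{1,2,3\}$. Form $G'$ by
adding a clique $C$ on four new vertices. Join $k$ of them, one called $v$, to
all of $B$. Join the other $4-k$, one called $u$, to all of $A$. Put
$A'=C\setminus\{u\}$ and $B'=C\setminus\{v\}$. With $y=i(G-A)$, we have
\[
i(G')=i(G)+4y+k,\qquad i(G'-A')=i(G)+y,\qquad i(G'-B')=i(G)+y+1 .
\]
So $(G',A',B')$ is a marked graph of value $3i(G)+6y+k=3N+k$. Every integer
above $12$ has the form $3N+k$ with $N\geq4$, so by induction every integer
$N\geq4$ is a value.

In the final graph, every degree is at most $3+3+4=10$. The starting clique has
at most $10$ edges, and at most two edges per vertex. Each of the $n$ steps adds
four vertices and at most $18$ edges. The last two vertices add at most $7$
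edges. Thus $|E|\leq\frac92|V|$. Since $N\geq3^{n+1}$, we also have
$|E|\leq18n+17\leq18\log_3N$.
\end{proof}

\subsection{Proof of the lower bound}
Let $0<d<2$ and $M\geq2$. For each $K\in[M]$, take the graph given by
Proposition~\ref{prop:three} and, as in \cite{CHP}, add isolated vertices. With
$k=\lceil(36/d)\log_2M\rceil$ of them, the average degree is at most $d$. So
$\cI_d$ contains the $M$ distinct numbers $2^kK$, all at most $2M^{1+36/d}$.
This gives $|\cI_d\cap[N]|\gg N^{d/(d+36)}$. \qed

\subsection{Proof of the upper bound}
We count components as in \cite{CHP}, and finish with Rankin's trick. A graph
$G$ with $n$ vertices and average degree at most $d$ has at least $(1-d/2)n$
components. Each contributes a factor at least $2$ to $x=i(G)$, and
$x\leq2^n$. Hence $2^{\Omega(x)}\geq x^{1-d/2}$, where $\Omega(x)$ is the number
of prime factors of $x$ counted with multiplicity. It follows that
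\[
\frac{|\cI_d\cap[N]|}{N^{d/2+\varepsilon}}
\ \leq\ \sum_{x\in\cI_d}\frac1{x^{d/2+\varepsilon}}
\ \leq\ \sum_{x\geq1}\frac{2^{\Omega(x)}}{x^{1+\varepsilon}}
\ =\ \prod_p\Bigl(1-\frac2{p^{1+\varepsilon}}\Bigr)^{-1}\ <\ \infty .
\]
This completes the proof of Theorem~\ref{thm:phase}. \qed

\section{Final remarks}\label{sec:final}

\subsection{Trees}
We have not optimized $\kappa$. Problem~\ref{prob:Linek} is not settled here,
and neither is the conjecture in \cite{CHP} that $\Itre$ has positive lower
density.

\subsection{Planar graphs}
The simplicity of Lemma~\ref{lem:middle} comes from keeping the modulus fixed
while $N$ grows. The price is that we obtain no rate in Theorem~\ref{thm:zar},
whereas \cite{Hua} bounds the proportion of exceptions by
$O(e^{-c\sqrt{\log N}})$. Theorem~\ref{thm:pla} needs no rate. A planar version
of the step $N\mapsto3N+k$ would remove the analysis altogether and could reach
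every integer. Our step is not planar, since it can create a $K_5$ minor.

\subsection{Graphs with bounded average degree}
Proposition~\ref{prop:three} supplies the elementary proof asked for in
\cite[\S6.3]{CHP}. That paper conjectures that average degree $2$ already gives
all but finitely many integers. Theorem~\ref{thm:phase} leaves the range
$2\leq d<9$ open.

\end{document}
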